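\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{\mathbf a}
\newcommand{\LR}{L^\infty_{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Nonreal spectrum of indefinite elliptic operators]{A sharp criterion for stably bounded nonreal spectrum of elliptic operators with indefinite weights}
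\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a selfadjoint second order elliptic Dirichlet operator on an open set $\Omega\subset\dR^n$ and let $r$ be a real weight with $r,r^{-1}\in L^\infty(\Omega)$. We give a necessary and sufficient condition for the nonreal spectrum of $r^{-1}A$ to be bounded and to stay bounded under small perturbations of the weight and the potential. The same condition characterizes nonnegativity near $\infty$ in the Krein space sense. It is strictly weaker than the regularity of the critical point $\infty$ assumed in earlier work. It holds for an open dense set of weights, and for every measurable weight whose sign is periodic, or constant outside a set of finite measure. Without any condition the spectrum may be all of $\dC$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the nonreal spectrum of operators generated by differential expressions
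\begin{equation}\label{expr}
\mathcal Lf=\frac1r\,\ell(f),\qquad \ell(f)=-\sum_{j,k=1}^n\frac{\partial}{\partial x_j}a_{jk}\frac{\partial f}{\partial x_k}+af,
\end{equation}
on an open set $\Omega\subset\dR^n$. Here $\ell$ is symmetric and uniformly elliptic with bounded coefficients. The real weight $r$ satisfies $r,r^{-1}\in L^\infty(\Omega)$ and may change its sign in an arbitrary measurable way. The Dirichlet realization $A$ of $\ell$ is selfadjoint and semibounded in $L^2(\Omega)$, whereas
\[
T=r^{-1}A,\qquad \dom T=\dom A,
\]
is selfadjoint only for the indefinite inner product $[f,g]=(rf,g)$. If the essential spectrum of $A$ is empty or positive, then $T$ has at most finitely many nonreal spectral points; see \cite[Theorems 3.2 and 4.3]{B13}. In the remaining case, which is common on unbounded domains, the first question is whether the nonreal spectrum is bounded.

Behrndt \cite[Theorem 4.4]{B13} proved that it is, under a hypothesis which we recall as condition (I) in Section~\ref{sec3}. This hypothesis says that $\infty$ is not a singular critical point of $r^{-1}(A+\eta)$ for large $\eta$; cf.\ \cite{C85}. Under the same hypothesis Behrndt, Philipp and Trunk \cite[Theorem 3.3]{BPT13} obtained an enclosure in terms of a resolvent integral and showed that $T$ is nonnegative near $\infty$. They also gave an abstract operator matrix for which regularity and conclusion both fail. Philipp \cite{P23} extended their perturbation theorem to relatively bounded perturbations, again for regular critical points, and \cite{BPT26} is a recent account of this theory. For ordinary differential operators other methods are available when the weight has constant sign near the endpoints \cite{BP10,BSTT24,BST19} or the coefficients are periodic \cite{P13}. For partial differential operators with $\min\sigma_\ess(A)\le0$ we know of no earlier boundedness result without the regularity hypothesis.

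Our aim is to replace this hypothesis by a necessary and sufficient one. The relevant quantity is the \emph{threshold}
\begin{equation}\label{mu}
\mu(r):=\inf\Bigl\{\liminf_{k\to\infty}\fa[f_k]:\ f_k\in H^1_0(\Omega),\ \|f_k\|_{L^2}=1,\ \|rf_k\|_{H^{-1}}\to0\Bigr\},
\end{equation}
where $\fa$ is the quadratic form of $A$ and $\inf\emptyset=+\infty$. Our main result, Theorem~\ref{main}, states that three properties are equivalent: $\mu(r)>0$; $T$ is nonnegative near $\infty$; the nonreal spectrum is bounded and remains so under all small real $L^\infty$-perturbations of $r$ and $a$. Condition (I) implies $\mu(r)=+\infty$, so the theorem contains \cite[Theorem 4.4]{B13}. However, $\mu(r)=+\infty$ also holds for a dense $G_\delta$-set of weights, and whenever the sign of $r$ is periodic, or constant outside a set of finite measure. Nothing is required of the interface between the two signs, and (I) can fail for such weights. The hardest part of the proof is the necessity. We show in Theorem~\ref{unstable} that for $\mu(r)<0$ an arbitrarily small change of the weight puts two half-lines of the imaginary axis into the spectrum. The criterion does not decide boundedness for an individual operator with $\mu(r)\le0$: its spectrum can be real (Remark~\ref{realrem}) or equal to $\dC$ (Example~\ref{plane}).

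We proceed in the following order. Section~\ref{sec2} fixes the setting and collects elementary properties of the threshold. Section~\ref{sec3} contains the main theorem, the comparison with condition (I), an enclosure in terms of the coefficients, and the classes of weights just mentioned. The construction of unbounded nonreal spectrum occupies Section~\ref{sec4}. In Section~\ref{sec5} we take $\Omega=\dR^n$ and describe the threshold by weak limits of translates of $r$.

\section{Indefinite elliptic operators and their threshold}\label{sec2}

This section introduces the operators, the notion of nonnegativity near $\infty$, and an inequality which describes the threshold.

\subsection{Coefficients and weights}
Let $\Omega\subset\dR^n$, $n\ge1$, be open and nonempty. We assume that the matrix $\ba(x)=(a_{jk}(x))$ is measurable and Hermitian, that
\[
c_0|\xi|^2\le \ba(x)\xi\cdot\overline\xi\le c_1|\xi|^2,\qquad \xi\in\dC^n,\ x\in\Omega,
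\]
with $c_0,c_1>0$, and that $a\in L^\infty(\Omega)$ is real with $a\ge-m$, where $m\ge0$. The Banach space of real functions in $L^\infty(\Omega)$ is denoted by $\LR$. A \emph{weight} is a function $r\in\LR$ with $r^{-1}\in\LR$, and we put $\Omega_\pm=\{x\in\Omega:\pm r(x)>0\}$. The weights form an open subset of $\LR$. Functions are identified with the corresponding multiplication operators and, unless stated otherwise, are extended by zero to $\dR^n$. We write $B(y,s)$ for the open ball with centre $y$ and radius $s$.

\subsection{The operators associated to $\ell$ and $\mathcal L$}
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and the norm in $L^2$, and let $V=H^1_0(\Omega)$. The operator $A$ is the selfadjoint operator defined by the closed form
\[
\fa[f,g]=\int_\Omega\bigl(\ba\nabla f\cdot\overline{\nabla g}+af\overline g\bigr)\,dx,\qquad \fa[f]=\fa[f,f],\qquad f,g\in V.
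\]
For a weight $r$ the operator $T=r^{-1}A$ is selfadjoint in the Krein space $(L^2(\Omega),[\cdot,\cdot])$, where $[f,g]=(rf,g)$.

Fix $\eta>2m$ and equip $V$ with the equivalent norm given by $\|f\|_1^2=\fa[f]+\eta\|f\|^2$. Let $\|\cdot\|_{-1}$ be the dual norm on the antidual $V^*=H^{-1}(\Omega)$. The duality is again written as $(\cdot,\cdot)$, and $A$ is also regarded as a bounded operator from $V$ to $V^*$. For $f\in V$ and $g\in L^2(\Omega)$ we have
\begin{equation}\label{norms}
\|f\|^2\le\tfrac2\eta\|f\|_1^2,\quad \|g\|_{-1}^2\le\tfrac2\eta\|g\|^2,\quad \|(A+\alpha)f\|_{-1}\le\|f\|_1\quad(0\le\alpha\le\eta).
\end{equation}
The last estimate follows from $|\fa[f]+\alpha\|f\|^2|\le\|f\|_1^2$. If $\chi$ is real, bounded and Lipschitz on $\dR^n$, the product rule and duality give
\begin{equation}\label{cutoff}
\begin{gathered}
\|\chi f\|_{\pm1}\le C(\|\chi\|_\infty+\|\nabla\chi\|_\infty)\|f\|_{\pm1},\\
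\|A(\chi f)-\chi Af\|_{-1}\le C\|\nabla\chi\|_\infty\|f\|_1,
\end{gathered}
\end{equation}
with $C$ independent of $\chi$. The inequalities of H\"older and Sobolev, applied on the cubes of a fixed grid, yield $C,\vartheta>0$ such that
\begin{equation}\label{small}
\|1_Sf\|\le C\sup_{y\in\dR^n}|S\cap B(y,1)|^\vartheta\,\|f\|_1
\end{equation}
for all $f\in V$ and all measurable sets $S$.

\begin{lemma}\label{inv}
For a complex function $q\in L^\infty(\Omega)$ the following are equivalent:
\begin{itemize}
\item[(a)] $A+q:\dom A\to L^2(\Omega)$ is bijective;
\item[(b)] $A+q:V\to V^*$ is bijective;
\item[(c)] $\|f\|_1\le C\|(A+q)f\|_{-1}$ and $\|f\|_1\le C\|(A+\overline q)f\|_{-1}$ for some $C$ and all $f\in V$.
\end{itemize}
For $q=-\lambda r$ they are equivalent to $\lambda\in\rho(T)$.
\end{lemma}

\begin{proof}
If $f\in V$ and $(A+q)f\in L^2(\Omega)$, then $f\in\dom A$. Hence (b) implies (a), and (a) implies the injectivity in (b). For $g\in V^*$ we have $g-(A+q)(A+\eta)^{-1}g\in L^2(\Omega)$, so (a) also implies the surjectivity in (b). The adjoint of $A+q:V\to V^*$ is $A+\overline q:V\to V^*$, which shows that (b) and (c) are equivalent. Finally, $A-\lambda r=r(T-\lambda)$.
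\end{proof}

\subsection{Nonnegativity near $\infty$}\label{nn}
Every real $\lambda\in\sigma(T)$ admits a sequence $f_k\in\dom T$ with $\|f_k\|=1$ and $(T-\lambda)f_k\to0$. The point $\lambda$ is of \emph{positive type} if $\liminf[f_k,f_k]>0$ for all such sequences, and of \emph{negative type} if $\limsup[f_k,f_k]<0$ for all of them; see \cite{LMM97}. As in \cite[Definition 2.2]{P23}, we call $T$ \emph{nonnegative near $\infty$} if there are $\varrho,M>0$ such that
\begin{itemize}
\item the nonreal spectrum of $T$ lies in the disc $|\lambda|\le\varrho$;
\item the spectral points in $(\varrho,\infty)$ are of positive type and those in $(-\infty,-\varrho)$ are of negative type;
\item $\|(T-\lambda)^{-1}\|\le M|\lambda|^2|\Im\lambda|^{-2}$ for all nonreal $\lambda$ of large modulus.
\end{itemize}
We shall use the following consequence, which is contained in \cite[Theorem 2.6]{BPT13}. If $T$ is nonnegative near $\infty$, then there is a bounded $[\cdot,\cdot]$-selfadjoint projection $P$ such that $T$ is the direct sum of a bounded operator on $\ran P$ and an operator $T_\infty$ in $\ran(I-P)$ with $[T_\infty f,f]\ge\delta\|f\|^2$ for some $\delta>0$ and all $f\in\dom T_\infty$.

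\subsection{The threshold}
We define $\mu(w)\in[-m,+\infty]$ by \eqref{mu} for every $w\in\LR$, whether or not $w$ is a weight. It does not depend on $\eta$. It is closely related to the inequality
\begin{equation}\label{coer}
\fa[f]+\gamma\|wf\|_{-1}^2\ge E\|f\|^2,\qquad f\in V.
\end{equation}

\begin{lemma}\label{basic}
Let $w\in\LR$ and $E\in\dR$.
\begin{itemize}
\item[(a)] If \eqref{coer} holds for some $\gamma>0$, then $E\le\mu(w)$. If $E<\mu(w)$, then \eqref{coer} holds for some $\gamma>0$.
\item[(b)] If \eqref{coer} holds, then it holds for each $\widetilde w\in\LR$ with $\gamma$ replaced by $2\gamma$ and $E$ replaced by $E-4\gamma\eta^{-1}\|w-\widetilde w\|_\infty^2$. In particular, $\mu$ is lower semicontinuous on $\LR$.
\item[(c)] $\mu(w)=+\infty$ if and only if $\|f_k\|\to0$ for every bounded sequence $(f_k)$ in $V$ with $\|wf_k\|_{-1}\to0$. This property does not depend on the coefficients of $\ell$.
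\end{itemize}
\end{lemma}

\begin{proof}
The first part of (a) is immediate from \eqref{mu}. If \eqref{coer} fails for every $\gamma$, there are $f_k$ with $\|f_k\|=1$ and $\fa[f_k]+k\|wf_k\|_{-1}^2<E$. Then $\|wf_k\|_{-1}^2\le(E+m)/k$, and so $\mu(w)\le E$. Part (b) follows from
\[
\|wf\|_{-1}^2\le2\|\widetilde wf\|_{-1}^2+4\eta^{-1}\|w-\widetilde w\|_\infty^2\|f\|^2 .
\]
For (c), note that a sequence normalized in $L^2(\Omega)$ satisfies $\liminf\fa[f_k]<\infty$ exactly when it has a subsequence which is bounded in $V$.
\end{proof}

\section{Nonreal spectrum of indefinite elliptic operators with positive threshold}\label{sec3}

In this section we state the criterion and then examine which weights satisfy it. The set $\Omega$ is arbitrary. The following theorem is the main result of the paper.

\begin{theorem}\label{main}
For every weight $r$ the following are equivalent:
\begin{itemize}
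\item[(i)] $\mu(r)>0$;
\item[(ii)] $T$ is nonnegative near $\infty$;
\item[(iii)] there is $\eps>0$ such that the nonreal spectrum of $\widetilde r^{\,-1}(A+q)$ is bounded for all weights $\widetilde r$ and all $q\in\LR$ with $\|\widetilde r-r\|_\infty<\eps$ and $\|q\|_\infty<\eps$.
\end{itemize}
If \eqref{coer} holds for $w=r$ with $E,\gamma>0$, then {\rm(ii)} holds with $\varrho=\sqrt{\eta\gamma/E}$, and
\begin{equation}\label{growth}
\|(T-\lambda)^{-1}\|\le C\,\frac{|\lambda|}{|\Im\lambda|},\qquad \lambda\in\dC\setminus\dR,\ |\lambda|\ge2\varrho .
\end{equation}
\end{theorem}

The proof rests on the next lemma. The parameter $\alpha$, and the fact that $w$ need not be a weight, will be used in Section~\ref{sec4}.

\begin{lemma}\label{res}
Let $w\in\LR$ satisfy \eqref{coer} with $E,\gamma>0$ and put $\varrho=\sqrt{\eta\gamma/E}$. If $0\le\alpha\le\eta$, $\lambda\in\dC\setminus\dR$ and $|\lambda|>\varrho$, then $A+\alpha-\lambda w$ is bijective and
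\begin{equation}\label{resest}
\|f\|_1\le\frac{4+\eta/E}{1-\varrho^2/|\lambda|^2}\,\frac{|\lambda|}{|\Im\lambda|}\,\|(A+\alpha-\lambda w)f\|_{-1},\qquad f\in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=(A+\alpha-\lambda w)f$. By \eqref{norms} we have $|\lambda|\,\|wf\|_{-1}\le\|f\|_1+\|g\|_{-1}$. Estimating the term $\eta\|f\|^2$ in $\|f\|_1^2$ by \eqref{coer}, we obtain
\begin{equation}\label{key}
\|f\|_1^2\le\Bigl(1+\frac\eta E\Bigr)\fa[f]+\frac{\varrho^2}{|\lambda|^2}\bigl(\|f\|_1+\|g\|_{-1}\bigr)^2 .
\end{equation}
So far only $\lambda\ne0$ was used. Next multiply $(g,f)=\fa[f]+\alpha\|f\|^2-\lambda(wf,f)$ by $\overline\lambda$ and take imaginary parts. This gives
\begin{equation}\label{neutral}
\bigl|\fa[f]+\alpha\|f\|^2\bigr|\le\frac{|\lambda|}{|\Im\lambda|}\|g\|_{-1}\|f\|_1 .
\end{equation}
If $\|g\|_{-1}\ge\|f\|_1$, then \eqref{resest} is trivial. Otherwise $(\|f\|_1+\|g\|_{-1})^2\le\|f\|_1^2+3\|g\|_{-1}\|f\|_1$. Since $\alpha\ge0$, \eqref{key} and \eqref{neutral} then yield
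\[
\Bigl(1-\frac{\varrho^2}{|\lambda|^2}\Bigr)\|f\|_1\le\Bigl(\Bigl(1+\frac\eta E\Bigr)\frac{|\lambda|}{|\Im\lambda|}+3\Bigr)\|g\|_{-1},
\]
and \eqref{resest} follows. The estimate also holds for $\overline\lambda$, so Lemma~\ref{inv} gives the bijectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf 1.} Assume (i) and choose $E,\gamma>0$ such that \eqref{coer} holds for $w=r$. Lemma~\ref{res} with $\alpha=0$ shows that the nonreal spectrum lies in $|\lambda|\le\varrho$. Since $(T-\lambda)^{-1}=(A-\lambda r)^{-1}r$, it also gives \eqref{growth}. Now let $\lambda$ be real with $|\lambda|>\varrho$, and let $\|f_k\|=1$ and $(T-\lambda)f_k\to0$. Then $\fa[f_k]=\lambda[f_k,f_k]+o(1)$, so $(f_k)$ is bounded in $V$. From \eqref{key} and \eqref{norms} we get
\[
\Bigl(1+\frac\eta E\Bigr)\liminf_{k\to\infty}\lambda[f_k,f_k]\ge\Bigl(1-\frac{\varrho^2}{\lambda^2}\Bigr)\frac\eta2>0 .
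\]
This proves (ii) and the last assertion of the theorem.

\smallskip\noindent
{\bf 2.} Assume (ii) and let $P$ and $\delta$ be as in Section~\ref{nn}. Since $\ran P\subset\dom A$, the closed graph theorem shows that $P$ is bounded from $L^2(\Omega)$ to $V$. Thus
\[
|(rPf,g)|=|(rf,Pg)|\le C\|rf\|_{-1}\|g\|,\qquad f,g\in L^2(\Omega),
\]
and hence $\|Pf\|\le C_1\|rf\|_{-1}$. For $f\in\dom A$ it follows that
\[
\fa[f]=[Tf,f]\ge\delta\|(I-P)f\|^2-C_2\|Pf\|^2\ge\frac\delta2\|f\|^2-C_3\|rf\|_{-1}^2 .
\]
The resulting inequality extends to $V$ by density. Hence $\mu(r)\ge\delta/2$, and (i) holds.

\smallskip\noindent
{\bf 3.} Replacing $A$ by $A+q$ changes the threshold by at most $\|q\|_\infty$. By Lemma~\ref{basic}(b), condition (i) is therefore preserved under small perturbations of $r$ and $a$, and step 1 shows that (i) implies (iii). If (i) fails, then for every negative constant $q$ the threshold of $r$ with respect to $A+q$ is $\mu(r)+q<0$. Theorem~\ref{unstable} below, whose proof does not use the present theorem, then shows that (iii) fails.
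\end{proof}

We next compare (i) with the earlier hypotheses. Let $\mathcal H_s=\dom(A+\eta)^{s/2}$ for $0\le s\le2$. The assumption of \cite[Theorem 4.4]{B13} is the following.
\begin{itemize}
\item[(I)] For some $s\in(0,2]$ the space $\mathcal H_s$ is invariant under an isomorphism $W$ of $L^2(\Omega)$ for which $rW$ is a positive operator.
\end{itemize}
The assumption of \cite[Theorem 3.3]{BPT13} implies (I) with $s=2$; see \cite[Proposition 2.3 and Remark 3.4]{BPT13}. For Sturm--Liouville operators, the link between regularity and inequalities such as \eqref{help} below goes back to Volkmer \cite{V96}.

\begin{proposition}\label{compare}
Every weight satisfies $\mu(r)\ge\inf\sigma_\ess(A)$. If {\rm(I)} holds, then
\begin{equation}\label{help}
\|f\|^2\le C\|f\|_1\|rf\|_{-1},\qquad f\in V,
\end{equation}
and hence $\mu(r)=+\infty$.
\end{proposition}

\begin{proof}
For a sequence as in \eqref{mu}, $rf_k$ tends weakly to zero in $L^2(\Omega)$, and so does $f_k$. This gives the first assertion.

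Assume (I) and write $\|f\|_s=\|(A+\eta)^{s/2}f\|$, also for negative $s$. By the closed graph theorem $W$ is bounded in $\mathcal H_s$, and by interpolation we may assume $s\le1$. The positive isomorphism $rW$ is uniformly positive. Using the moment inequality we find
\[
c\|f\|^2\le(Wf,rf)\le C_1\|f\|_s\|rf\|_{-s}\le C_2\|f\|^{2-2s}\|f\|_1^s\|rf\|_{-1}^s
\]
with $c>0$. This is \eqref{help}, and Lemma~\ref{basic}(c) applies.
\end{proof}

The next theorem bounds the threshold and the nonreal spectrum directly in terms of the coefficients. Testing the equation with a multiplier which imitates $\sgn r$ is a known device for Sturm--Liouville operators \cite{BCPQ14,BST19}; see also \cite{BM} for operator pencils. Here the multiplier has to match the weight only in the mean. By an \emph{$h$-cube} we mean a set $h(p+[0,1]^n)$ with $p\in\dZ^n$.

\begin{theorem}\label{explicit}
Let $w\in L^\infty(\dR^n)$ be real, let $\psi:\dR^n\to[-1,1]$ be Lipschitz, and suppose that for some $b,h>0$
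\begin{equation}\label{mean}
\frac1{|Q|}\int_Qw\psi\,dx\ge b\qquad\text{for all $h$-cubes }Q.
\end{equation}
Then
\begin{equation}\label{mulow}
\mu(w|_\Omega)\ge\frac{c_0b^2}{nh^2\|w\|_\infty^2}-m .
\end{equation}
If $r=w|_\Omega$ is a weight and $b_0:=b-h\|w\|_\infty\sqrt{nm/c_0}>0$, then every nonreal $\lambda\in\sigma(T)$ satisfies
\[
|\Im\lambda|\le\frac{\sqrt{c_1m}\,\|\nabla\psi\|_\infty}{b_0},\qquad |\lambda|\le\frac{2m+\sqrt{c_1m}\,\|\nabla\psi\|_\infty}{b_0}.
\]
\end{theorem}

\begin{proof}
Let $v_Q$ denote the mean of $v\in W^{1,1}(Q)$ over an $h$-cube $Q$. The one-dimensional Poincar\'e inequality, applied in each variable, gives $\int_Q|v-v_Q|\le\frac12h\sqrt n\int_Q|\nabla v|$. We take $v=|f|^2$ with $f\in V$, use \eqref{mean}, and sum over $Q$ to obtain
\begin{equation}\label{poinc}
(wf,\psi f)\ge b\|f\|^2-h\sqrt n\,\|w\|_\infty\|f\|\,\|\nabla f\|.
\end{equation}
If $(f_k)$ is bounded in $V$, $\|f_k\|=1$ and $\|wf_k\|_{-1}\to0$, then $(wf_k,\psi f_k)\to0$. Hence $\liminf\|\nabla f_k\|\ge b/(h\sqrt n\|w\|_\infty)$, which proves \eqref{mulow}.

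Let $\lambda\in\sigma(T)$ be nonreal. By Lemma~\ref{inv}, after replacing $\lambda$ by $\overline\lambda$ if necessary, there are $f_k$ with $\|f_k\|_1=1$ and $(A-\lambda r)f_k\to0$ in $V^*$. By \eqref{neutral} we have $\fa[f_k]\to0$. Thus $\eta\|f_k\|^2\to1$, and we may renormalize to $\|f_k\|=1$. With $a_+=\max\{a,0\}$ we then have
\[
\int_\Omega\bigl(\ba\nabla f_k\cdot\overline{\nabla f_k}+a_+|f_k|^2\bigr)\,dx\le m+o(1).
\]
In particular, \eqref{poinc} gives $(rf_k,\psi f_k)\ge b_0+o(1)$. Moreover,
\[
\lambda(rf_k,\psi f_k)=\int_\Omega\psi\bigl(\ba\nabla f_k\cdot\overline{\nabla f_k}+a|f_k|^2\bigr)\,dx+\int_\Omega\overline{f_k}\,\ba\nabla f_k\cdot\nabla\psi\,dx+o(1).
\]
The first integral is real and has modulus at most $2m+o(1)$. The second has modulus at most $\sqrt{c_1m}\,\|\nabla\psi\|_\infty+o(1)$. Both bounds follow.
\end{proof}

A first consequence is that the criterion is satisfied by generic weights.

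\begin{theorem}\label{generic}
For each $E\in\dR$ the set $\{w:\mu(w)>E\}$ is open and dense in $\LR$, and $\mathcal G=\{w:\mu(w)=+\infty\}$ is a dense $G_\delta$-set. In particular, the nonreal spectrum of $r^{-1}A$ is bounded for all $r$ in an open dense subset of the set of weights.
\end{theorem}

\begin{proof}
Openness was shown in Lemma~\ref{basic}(b). Let $w\in\LR$ and $\eps>0$, and fix a nonzero $\varphi\in C_0^\infty((0,1)^n)$ with $0\le\varphi\le1$. For $h>0$ put
\[
\psi_h(x)=\sum_{p\in\dZ^n}\pm\,\varphi(x/h-p),
\]
where the signs are chosen such that $\int_Qw\psi_h\ge0$ for every $h$-cube $Q$. Then $w+\eps\psi_h$ and $\psi_h$ satisfy \eqref{mean} with $b=\eps\int\varphi^2$, which is independent of $h$. By \eqref{mulow} we have $\mu(w+\eps\psi_h)\to+\infty$ as $h\to0$. This proves the density. The assertion on $\mathcal G$ follows from Baire's theorem, and the last assertion from Lemma~\ref{res}.
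\end{proof}

A second consequence is a condition which involves only the sign of $r$.

\begin{corollary}\label{sign}
Let $r$ be a weight whose sign has a measurable extension $J:\dR^n\to\{-1,1\}$ with
\begin{equation}\label{equi}
\lim_{z\to0}\,\sup_{y\in\dR^n}\int_{B(y,1)}|J(x+z)-J(x)|\,dx=0 .
\end{equation}
Then $\mu(r)=+\infty$. Hence $T$ is nonnegative near $\infty$ and its nonreal spectrum is bounded. This applies if $J$ is periodic with respect to a lattice of full rank, and also if
\begin{equation}\label{thin}
|\Omega_+\cap B(y,1)|\to0\qquad\text{as }|y|\to\infty .
\end{equation}
In the case \eqref{thin} the nonreal spectrum consists of isolated eigenvalues of finite algebraic multiplicity, and $\sigma_\ess(T)=\sigma_\ess(-|r|^{-1}A)\subset\dR$.
\end{corollary}

Here $\sigma_\ess(T)$ is the set of $\lambda$ for which $T-\lambda$ is not semi-Fredholm. Condition \eqref{thin} holds if $\Omega_+$ has finite measure, and the roles of $\Omega_\pm$ can be exchanged by passing to $-r$. The corollary should be compared with \cite[Theorem 5.4]{B13}, where $\Omega=\dR^n$, the coefficients $a_{jk}$ are smooth, and the interface is smooth and compact.

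\begin{proof}
Let $r_0=\operatorname{ess\,inf}|r|$, and let $w$ equal $r$ on $\Omega$ and $r_0J$ elsewhere, so that $wJ\ge r_0$. Fix $h>0$. By \eqref{equi}, a sufficiently fine mollification $\psi$ of $J$ satisfies $\|w\|_\infty\int_Q|J-\psi|\le\frac12r_0|Q|$ for all $h$-cubes $Q$. So \eqref{mean} holds with $b=r_0/2$. Letting $h\to0$ in \eqref{mulow} gives $\mu(r)=+\infty$. In the periodic case \eqref{equi} follows from the continuity of translations in $L^1_{\rm loc}$. The same is true under \eqref{thin} with $J=2\cdot1_{\Omega_+}-1$, because the integrals in \eqref{equi} are then small for large $|y|$, uniformly in $|z|\le1$.

Assume \eqref{thin}. By \eqref{small} and Rellich's theorem, $r+|r|=2r1_{\Omega_+}$ is compact from $V$ to $L^2(\Omega)$. The operator $T_-=-|r|^{-1}A$ is selfadjoint for the scalar product $(|r|\cdot,\cdot)$, and
\[
r(T-\lambda)=-|r|(T_--\lambda)-\lambda(r+|r|).
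\]
Hence $\sigma_\ess(T)=\sigma_\ess(T_-)$, and $T-\lambda$ is Fredholm for nonreal $\lambda$. Both open half-planes meet $\rho(T)$, so the analytic Fredholm theorem completes the proof.
\end{proof}

\begin{example}\label{singular}
On every $\Omega$ there are weights with $\mu(r)=+\infty$ which violate (I). Take disjoint balls $B_j$ in a bounded subset of $\Omega$ and $f_j\in C_0^\infty(B_j)$ with $\|f_j\|=1$. As $N\to\infty$, the functions $f_j\sgn\sin(Nx_1)$ tend to zero weakly in $L^2(\Omega)$, and hence in $V^*$ by Rellich's theorem. Put $r=\sgn\sin(N_jx_1)$ on $B_j$ and $r=-1$ elsewhere, with $N_j$ so large that $\|f_j\|_1\|rf_j\|_{-1}\le1/j$. Then \eqref{help} fails, so neither \cite[Theorem 4.4]{B13} nor \cite[Theorem 3.3]{BPT13} applies. Corollary~\ref{sign} does apply, since $\Omega_+$ is bounded.
\end{example}

\section{Nonreal spectrum of indefinite elliptic operators with negative threshold}\label{sec4}

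In this section we prove the result which was used in the last step of the proof of Theorem~\ref{main}. Only the weight is perturbed, and its sign is left unchanged.

\begin{theorem}\label{unstable}
Let $r$ be a weight with $\mu(r)<0$ and let $0<\eps<\operatorname{ess\,inf}|r|$. Then there are a weight $\widetilde r$ with $\|\widetilde r-r\|_\infty\le\eps$ and a number $t_0>0$ such that
\[
\{it:t\in\dR,\ |t|\ge t_0\}\subset\sigma(\widetilde r^{\,-1}A).
\]
\end{theorem}

Two lemmas precede the proof. The first one uses the IMS localization formula (see, e.g., \cite[Chapter 3]{CFKS}) to show that the threshold can be detected on balls of a fixed radius.

\begin{lemma}\label{local}
Let $r$ be a weight and $\mu(r)<E<\infty$. Then there are $L>0$, points $y_k$ with $|y_k|\to\infty$, and functions $u_k\in V$ vanishing outside $B(y_k,L)$ such that
\[
\|u_k\|=1,\qquad\fa[u_k]\le E,\qquad\|ru_k\|_{-1}\to0 .
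\]
They can be chosen such that $u_k(\cdot+y_k)\to u$ strongly in $L^2(\dR^n)$ and weakly in $H^1(\dR^n)$, and $r(\cdot+y_k)\to r_\infty$ weakly$^*$ in $L^\infty(\dR^n)$. The limits satisfy $r_\infty u=0$.
\end{lemma}

\begin{proof}
Fix $E'\in(\mu(r),E)$ and a real $\chi\in C_0^\infty(\dR^n)$ with $\sum_{p\in\dZ^n}\chi(x-p)^2=1$. Put $\chi_p(x)=\chi(x/l-p)$. For a sufficiently large $l$, which we now fix,
\[
\sum_p\fa[\chi_pf]=\fa[f]+\sum_p\int_\Omega(\ba\nabla\chi_p\cdot\nabla\chi_p)|f|^2\,dx\le\fa[f]+(E-E')\|f\|^2 .
\]
The supports of the $\chi_p$ have bounded overlap, so $(v_p)\mapsto\sum_p\chi_pv_p$ is bounded from $\ell^2(\dZ^n;V)$ to $V$. By duality, $\sum_p\|\chi_pg\|_{-1}^2\le C\|g\|_{-1}^2$ for $g\in V^*$. By Lemma~\ref{basic}(a), for each $k$ there is $f\in V$ with $\fa[f]+Ck\|rf\|_{-1}^2<E'\|f\|^2$. Then
\[
\sum_p\bigl(\fa[\chi_pf]+k\|r\chi_pf\|_{-1}^2-E\|\chi_pf\|^2\bigr)<0 .
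\]
Choose $p$ for which the summand is negative and put $u_k=\chi_pf/\|\chi_pf\|$ and $y_k=lp$. Then $\fa[u_k]\le E$ and $\|ru_k\|_{-1}^2\le(E+m)/k$.

If $(y_k)$ had a bounded subsequence, Rellich's theorem would give a normalized function in $L^2(\Omega)$ annihilated by $r$, which is impossible. The convergences hold along a subsequence by Rellich's theorem and weak compactness. Finally, for real $\varphi\in C_0^\infty(\dR^n)$ we have by \eqref{cutoff}
\[
\int_{\dR^n}r_\infty|u|^2\varphi\,dx=\lim_{k\to\infty}\bigl(ru_k,\varphi(\cdot-y_k)u_k\bigr)=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{tight}
Let $v\in\LR$ with $\mu(v)=+\infty$, and let $v_j\in\LR$ coincide with $v$ outside a ball $B(z_j,s)$. If $(f_j)$ is bounded in $V$ and $\|v_jf_j\|_{-1}\to0$, then
\[
\int_{|x-z_j|\ge s'}|f_j|^2\,dx\to0\qquad\text{for every }s'>s .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be real and smooth, with $\chi=0$ on $B(0,s)$ and $\chi=1$ outside $B(0,s')$. Put $\chi_j=\chi(\cdot-z_j)$. By \eqref{cutoff}, $(\chi_jf_j)$ is bounded in $V$ and $v\chi_jf_j=\chi_jv_jf_j\to0$ in $V^*$. Lemma~\ref{basic}(c) gives $\|\chi_jf_j\|\to0$.
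\end{proof}

The idea of the following proof is to start from a function $w$ near $r$ with infinite threshold and to restore $r$ on a growing ball far from the origin. During this deformation a spectral point of $A-itw$ has to cross the imaginary axis, and adding a small constant to the weight moves the crossing point to zero.

\begin{proof}[Proof of Theorem~\ref{unstable}]
{\bf 1.} We first set up the deformation. Choose $\delta>0$ with $\mu(r)<-\delta$ and let $L,y_k,u_k,u,r_\infty$ be as in Lemma~\ref{local} with $E=-\delta$. Note that $0<\|u_k\|_1^2\le\eta-\delta$. Let $U_k:L^2(\Omega)\to L^2(\dR^n)$ be the isometry $U_kf=f(\cdot+y_k)$.

By Theorem~\ref{generic} there is $w_0\in\LR$ with $\|w_0-r\|_\infty<\eps/4$ and $\mu(w_0)>0$. By Lemma~\ref{basic} there is $\beta_0\in(0,\eps/4)$ such that all functions in $\LR$ within distance $2\beta_0$ of $w_0$ satisfy \eqref{coer} with common constants $E,\gamma>0$. At most countably many level sets of $r_\infty$ have positive measure, so we can choose $\beta\in(0,\beta_0)$ with
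\begin{equation}\label{level}
r_\infty\pm\beta\ne0\quad\text{almost everywhere.}
\end{equation}
The intersection of $\mathcal G$, $\mathcal G+\beta$ and $\mathcal G-\beta$ is dense by Baire's theorem. Choose $w$ in it with $\|w-w_0\|_\infty<\beta_0$. Then $\|w-r\|_\infty<\eps/2$, $\mu(w)=\mu(w\pm\beta)=+\infty$, and
\begin{equation}\label{unif0}
\text{the functions $w+\tau$, $-\beta\le\tau\le\beta$, satisfy \eqref{coer} with common $E,\gamma>0$.}
\end{equation}
For $0\le s\le L$ define
\[
w_{k,s}=\begin{cases}r&\text{on }\Omega\cap B(y_k,s),\\ w&\text{on }\Omega\setminus B(y_k,s),\end{cases}
\]
and for $t>0$ consider the rectangle
\[
\mathcal R_t=\{-\alpha+it\tau:\ 0\le\alpha\le\eta,\ -\beta\le\tau\le\beta\}.
\]

\smallskip\noindent
{\bf 2.} We show that there are $k_0$ and $\gamma'>0$ with
\begin{equation}\label{unif1}
\fa[f]+\gamma'\|(w_{k,s}\pm\beta)f\|_{-1}^2\ge\|f\|^2,\qquad f\in V,\ k\ge k_0,\ 0\le s\le L .
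\end{equation}
Otherwise there are, for one of the signs, $k_j\to\infty$, $s_j\to s\in[0,L]$ and $f_j\in V$ with
\[
\|f_j\|=1,\qquad\fa[f_j]\le1,\qquad\|(w_{k_j,s_j}\pm\beta)f_j\|_{-1}\to0 .
\]
By Lemma~\ref{tight} with $v=w\pm\beta$, the $L^2$-norm of $U_{k_j}f_j$ outside $B(0,s')$ tends to zero for every $s'>s$. By Rellich's theorem we may therefore assume that $U_{k_j}f_j\to f$ in $L^2(\dR^n)$, where $\|f\|=1$ and $f=0$ almost everywhere outside $B(0,s)$. In particular $s>0$. The support of a real $\varphi\in C_0^\infty(B(0,s))$ lies in $B(0,s_j)$ for large $j$, so that
\[
\int_{\dR^n}(r_\infty\pm\beta)|f|^2\varphi\,dx=\lim_{j\to\infty}\bigl((w_{k_j,s_j}\pm\beta)f_j,\varphi(\cdot-y_{k_j})f_j\bigr)=0 .
\]
Now \eqref{level} gives $f=0$, a contradiction.

\smallskip\noindent
{\bf 3.} In this step we take an iterated weak limit of resolvents. Put $A_\eta=A+\eta$ and $S_k=A_\eta^{-1/2}w_{k,L}A_\eta^{-1/2}$. The $S_k$ are selfadjoint, and their spectra lie in a fixed compact interval $\Lambda\ni0$. For $t>0$ the operators
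\[
K_k(t)=U_k(A_\eta-itw_{k,L})^{-1}U_k^*=U_kA_\eta^{-1/2}(I-itS_k)^{-1}A_\eta^{-1/2}U_k^*
\]
in $L^2(\dR^n)$ have norm at most $2/\eta$. The spaces $C(\Lambda)$ and $L^2(\dR^n)$ are separable. After passing to a subsequence in $k$ we may thus assume that $U_kA_\eta^{-1/2}F(S_k)A_\eta^{-1/2}U_k^*$ converges in the weak operator topology for every $F\in C(\Lambda)$. In particular $K_k(t)$ has a weak limit $K(t)$. By the Riesz representation theorem, for each $g\in L^2(\dR^n)$ there is a finite positive measure $\nu_g$ on $\Lambda$ with
\[
(K(t)g,g)=\int_\Lambda\frac{d\nu_g(\xi)}{1-it\xi},\qquad t>0 .
\]
As $t\to\infty$ the integral tends to $\nu_g(\{0\})\ge0$. By polarization, $K(t)$ converges weakly to a nonnegative selfadjoint operator $K$.

We claim that
\begin{equation}\label{Klow}
\|K\|\ge(\eta-\delta)^{-1}.
\end{equation}
Fix $t$ and put $f_k=(A_\eta-itw_{k,L})^{-1}u_k$. Since $U_ku_k\to u$ strongly,
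\[
\|f_k\|_1^2=\Re(f_k,u_k)=\Re(K_k(t)U_ku_k,U_ku_k)\to\Re(K(t)u,u).
\]
On the other hand $w_{k,L}u_k=ru_k$, and hence
\[
1=\bigl((A_\eta-itw_{k,L})f_k,u_k\bigr)\le\|f_k\|_1\bigl(\sqrt{\eta-\delta}+t\|ru_k\|_{-1}\bigr).
\]
It follows that $\Re(K(t)u,u)\ge(\eta-\delta)^{-1}$. Since $\|u\|=1$, the limit $t\to\infty$ gives \eqref{Klow}.

\smallskip\noindent
{\bf 4.} Next we show that there is $t_1>0$ such that for each $t\ge t_1$
\begin{equation}\label{hit}
\sigma(A-itw_{k,L})\cap\mathcal R_t\ne\emptyset\qquad\text{for all sufficiently large }k .
\end{equation}
Suppose not. Then there are $t_j\to\infty$ such that, for each $j$, the intersection is empty for infinitely many $k$. The weak operator topology is metrizable on bounded sets, so among these $k$ we can select $k_j$ such that $G_j:=K_{k_j}(t_j)\to K$ weakly.

We verify that this convergence holds in norm. Let $g_j\in L^2(\dR^n)$ be arbitrary unit vectors and put $f_j=(A_\eta\mp it_jw_{k_j,L})^{-1}U_{k_j}^*g_j$. Then $\|f_j\|_1^2=\Re(U_{k_j}^*g_j,f_j)\le\|f_j\|$, so $\|f_j\|_1\le\sqrt{2/\eta}$. The equation for $f_j$ now gives $\|w_{k_j,L}f_j\|_{-1}\le2\sqrt{2/\eta}/t_j$, and Lemma~\ref{tight} applies with $v=w$. As the $g_j$ were arbitrary, we conclude that
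\[
\|1_{\{|x|\ge L+1\}}G_j\|\to0,\qquad\|1_{\{|x|\ge L+1\}}G_j^*\|\to0 .
\]
Moreover, $G_j$ and $G_j^*$ map the unit ball into a fixed bounded subset of $H^1(\dR^n)$. By Rellich's theorem, for each $d>0$ there is thus an orthogonal projection $\Pi$ of finite rank with $\|(I-\Pi)G_j\|\le d$ and $\|(I-\Pi)G_j^*\|\le d$ for large $j$. Then $\|G_j-\Pi G_j\Pi\|\le2d$, and in the weak limit $\|K-\Pi K\Pi\|\le2d$. Since $\Pi G_j\Pi\to\Pi K\Pi$ in norm and $d$ is arbitrary, $K$ is compact and $\|G_j-K\|\to0$.

As $K$ is compact, nonnegative and nonzero, $\|K\|$ is an isolated point of $\sigma(K)$. By the continuity of Riesz projections \cite[Theorem IV.3.16]{Kato} there are $\kappa_j\in\sigma(G_j)$ with $\kappa_j\to\|K\|$. The operators $G_j$ and $(A_\eta-it_jw_{k_j,L})^{-1}$ have the same nonzero spectrum. Hence $\kappa_j^{-1}-\eta\in\sigma(A-it_jw_{k_j,L})$ for large $j$. By \eqref{Klow} these points converge to $\|K\|^{-1}-\eta\in(-\eta,-\delta]$, so they lie in $\mathcal R_{t_j}$ for large $j$. This contradiction proves \eqref{hit}.

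\smallskip\noindent
{\bf 5.} Let $t_0\ge t_1$ exceed the two radii $\varrho$ which Lemma~\ref{res} assigns to \eqref{unif0} and \eqref{unif1}. Fix $t\ge t_0$, and let $k\ge k_0$ be so large that the intersection in \eqref{hit} is nonempty. We claim that there are $s\in[0,L]$ and $\tau\in[-\beta,\beta]$ such that
\begin{equation}\label{cross}
A-it(w_{k,s}+\tau)\quad\text{is not bijective.}
\end{equation}
Put $M_s=A-itw_{k,s}$. By \eqref{small}, $s\mapsto M_s$ is norm continuous as a family of bounded operators from $\dom A$, with the graph norm, to $L^2(\Omega)$. For $z=-\alpha+it\tau\in\mathcal R_t$ we have
\[
M_s-z=A+\alpha-it(w_{k,s}+\tau).
\]
The horizontal sides $\tau=\pm\beta$ of $\mathcal R_t$ lie in $\rho(M_s)$ for all $s$, by \eqref{unif1} and Lemma~\ref{res}. So does the left side $\alpha=\eta$, by the Lax--Milgram lemma. If the claim were false, the same would hold for the right side $\alpha=0$. The Riesz projections
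\[
\frac1{2\pi i}\int_{\partial\mathcal R_t}(z-M_s)^{-1}\,dz
\]
would then be norm continuous in $s\in[0,L]$. For $s=0$ the projection is zero, because $\mathcal R_t\subset\rho(M_0)$ by \eqref{unif0} and Lemma~\ref{res}. For $s=L$ it is nonzero by \eqref{hit}. This is impossible, since nonzero projections have norm at least one.

\smallskip\noindent
{\bf 6.} We now produce approximate solutions far from the origin. We claim that for every $t\ge t_0$ and $N\ge1$ there are $v\in\LR$ with $\|v-r\|_\infty\le\eps$ and a nonzero $f\in C_0^\infty(\Omega)$ such that, for one of the two signs,
\begin{equation}\label{quasi}
\supp f\cap B(0,N)=\emptyset,\qquad\|(A\mp itv)f\|_{-1}\le N^{-1}\|f\|_1 .
\end{equation}
Let $0<d<1$ and choose $\chi\in C_0^\infty(\dR^n)$ with $0\le\chi\le1$, $\chi=1$ on $B(0,N)$ and $|\nabla\chi|\le d$. Take $k$ as in step 5 and so large that $B(y_k,L)$ does not meet $\supp\chi$. Put $v=w_{k,s}+\tau$ with $s,\tau$ from \eqref{cross}. Then $\|v-r\|_\infty\le\eps$. By Lemma~\ref{inv} and density there is $g\in C_0^\infty(\Omega)$ with $\|g\|_1=1$ and $\|(A\mp itv)g\|_{-1}\le d$ for one of the signs. By \eqref{cutoff},
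\[
\|(A\mp itv)(\chi g)\|_{-1}\le C_1d .
\]
On $\supp\chi$ we have $v=w+\tau$. Hence \eqref{unif0} and \eqref{resest} give $\|\chi g\|_1\le C_2d$. The constants $C_1,C_2$ do not depend on $d,\chi,k,s,\tau$. The function $f=(1-\chi)g$ satisfies $\|f\|_1\ge1-C_2d$ and $\|(A\mp itv)f\|_{-1}\le(1+C_1)d$. For small $d$ this is \eqref{quasi}.

\smallskip\noindent
{\bf 7.} It remains to combine these functions. Let $(\theta_j)$ be a sequence in $[t_0,\infty)$ in which every rational number $t\ge t_0$ occurs infinitely often. Inductively choose $N_j\ge j$ such that $B(0,N_j)$ contains the supports of $f_1,\dots,f_{j-1}$, and let $v_j,f_j$ be given by step 6 for $t=\theta_j$ and $N=N_j$. The supports of the $f_j$ are disjoint. Put $\widetilde r=v_j$ on $\supp f_j$ and $\widetilde r=r$ elsewhere. Then $\|\widetilde r-r\|_\infty\le\eps$, so $\widetilde r$ is a weight. With a sign depending on $j$ we have
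\[
\|(A\mp i\theta_j\widetilde r)f_j\|_{-1}\le j^{-1}\|f_j\|_1 .
\]
For every rational $t\ge t_0$, condition (c) of Lemma~\ref{inv} therefore fails both for $q=it\widetilde r$ and for $q=-it\widetilde r$. Thus $it$ and $-it$ belong to $\sigma(\widetilde r^{\,-1}A)$. The spectrum is closed, and the theorem follows.
\end{proof}

\begin{remark}\label{realrem}
For general open sets the perturbation in Theorem~\ref{unstable} cannot be omitted. Let $\Omega\subset\dR$ be the union of the intervals $I_k=(4k,4k+\pi)$, $k\ge1$, let $\ell(f)=-f''-2f$, and put
\[
r(x)=\frac1{k+1}+\sgn\sin\bigl(10(k+1)x\bigr),\qquad x\in I_k .
\]
For $f,g\in H^1_0(I_k)$ integration by parts gives
\begin{equation}\label{ibp}
\Bigl|[f,g]-\frac{(f,g)}{k+1}\Bigr|\le\frac{\pi}{10(k+1)}\bigl(\|f'\|\,\|g\|+\|f\|\,\|g'\|\bigr).
\end{equation}
So $r:V\to V^*$ is an orthogonal sum of compact operators whose norms tend to zero. It is therefore compact, and $\mu(r)=\min\sigma(A)=-1$. Since $0\in\rho(A)$, every spectral point of $T$ is an eigenvalue. A nonreal eigenvalue would have an eigenfunction $f$ in some $H^1_0(I_k)$, with $\fa[f]=[f,f]=0$. But then $\|f'\|=\sqrt2\|f\|$, and \eqref{ibp} gives $[f,f]>0$ because $2\sqrt2\pi<10$. Hence $\sigma(T)\subset\dR$.
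\end{remark}

\section{The threshold of indefinite elliptic operators on $\dR^n$}\label{sec5}

Throughout this section $\Omega=\dR^n$. A \emph{limit function} of the weight $r$ is a weak$^*$ limit in $L^\infty(\dR^n)$ of translates $r(\cdot+y_k)$ with $|y_k|\to\infty$. This notion is borrowed from the theory of limit operators; see, e.g., \cite{CWL}. Although $|r|$ is bounded away from zero, oscillations of the sign can make a limit function vanish on a large set. The next theorem shows that only this can make the threshold finite. Put
\[
\mathcal N(r)=\bigl\{u\in H^1(\dR^n):\ \|u\|=1,\ r_\infty u=0\text{ for some limit function }r_\infty\bigr\}.
\]

\begin{theorem}\label{limit}
We have $\mu(r)=+\infty$ if and only if $\mathcal N(r)=\emptyset$, and this holds if and only if $r^{-1}(A+q)$ is nonnegative near $\infty$ for every $q\in\LR$. If $\ell$ has constant coefficients, then
\[
\mu(r)=\inf\{\fa[u]:u\in\mathcal N(r)\}.
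\]
\end{theorem}

\begin{proof}
If $\mu(r)<E<\infty$, then Lemma~\ref{local} provides $u\in\mathcal N(r)$. For constant coefficients, weak lower semicontinuity gives $\fa[u]\le E$.

Conversely, let $u\in\mathcal N(r)$, with $r(\cdot+y_k)\to r_\infty$ and $r_\infty u=0$. The functions $r(\cdot+y_k)u$ tend weakly to zero in $L^2(\dR^n)$ and are dominated by $\|r\|_\infty|u|$. By Rellich's theorem they tend to zero in $H^{-1}(\dR^n)$. Hence $f_k=u(\cdot-y_k)$ is admissible in \eqref{mu}, and $\mu(r)\le\liminf\fa[f_k]<\infty$. For constant coefficients $\fa[f_k]=\fa[u]$.

The statement on $r^{-1}(A+q)$ follows from Theorem~\ref{main}. Indeed, an infinite threshold stays infinite for every $q$, whereas a finite one becomes negative for a suitable constant $q$.
\end{proof}

For $n=1$ the condition $\mathcal N(r)=\emptyset$ means that no limit function vanishes almost everywhere on a nonempty open interval. We close with two examples in which $|r|=1$ and $A=-\Delta-c$ with $c\in\dR$. Let $e_1$ be the first unit vector.

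\begin{example}
Let $r=\sgn\sin(kx_1)$ on $B(4^ke_1,1)$, $k\ge1$, and $r=-1$ elsewhere. The limit functions are the constant $-1$ and the translates of $-1_{\{|x|>1\}}$. Hence $\mu(r)=\lambda_1-c$, where $\lambda_1$ is the lowest Dirichlet eigenvalue of the unit ball. In particular, (I) fails. For $c<\lambda_1$ the operator $T$ is nonnegative near $\infty$ and its nonreal spectrum is bounded. For $c>\lambda_1$ there are weights arbitrarily close to $r$ with unbounded nonreal spectrum.
\end{example}

\begin{example}\label{plane}
Let $r(x)=\sgn\sin(x_1^2)$ and $c\ge0$. Then $\sigma(T)=\dC$. Indeed, the improper integral $\int_0^\infty\sgn\sin(s^2)\,ds$ converges, so $r(\cdot+ke_1)\to0$ weakly$^*$. If $\lambda\in\rho(T)$, then Lemma~\ref{inv} and translation invariance give
\[
\|u\|_1\le C\|(A-\lambda r(\cdot+ke_1))u\|_{-1},\qquad u\in H^1(\dR^n),\ k\ge1 .
\]
As in the proof of Theorem~\ref{limit}, the right hand side tends to $C\|Au\|_{-1}$. Thus $0\in\rho(A)$, which contradicts $\sigma(A)=[-c,\infty)$. Condition (I) can therefore be weakened to $\mu(r)>0$ in \cite[Theorem 4.4]{B13}, but it cannot simply be deleted.
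\end{example}

\begin{thebibliography}{99}

\bibitem{B13} J. Behrndt, \emph{Spectral theory of elliptic differential operators with indefinite weights}, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 21--38; arXiv:1112.3283.

\bibitem{BCPQ14} J. Behrndt, S. Chen, F. Philipp and J. Qi, \emph{Estimates on the non-real eigenvalues of regular indefinite Sturm--Liouville problems}, arXiv:1306.0323.

\bibitem{BP10} J. Behrndt and F. Philipp, \emph{Spectral analysis of singular ordinary differential operators with indefinite weights}, J. Differential Equations 248 (2010), 2015--2037.

\bibitem{BPT13} J. Behrndt, F. Philipp and C. Trunk, \emph{Bounds on the non-real spectrum of differential operators with indefinite weights}, Math. Ann. 357 (2013), 185--213; arXiv:1204.1112.

\bibitem{BPT26} J. Behrndt, F. Philipp and C. Trunk, \emph{On non-negative operators in Krein spaces and their perturbations}, arXiv:2603.28403.

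\bibitem{BSTT24} J. Behrndt, P. Schmitz, G. Teschl and C. Trunk, \emph{Perturbation and spectral theory for singular indefinite Sturm--Liouville operators}, J. Differential Equations 405 (2024), 151--178.

\bibitem{BST19} J. Behrndt, P. Schmitz and C. Trunk, \emph{Spectral bounds for indefinite singular Sturm--Liouville operators with uniformly locally integrable potentials}, J. Differential Equations 267 (2019), 468--493.

\bibitem{BM} S. B\"ogli and M. Marletta, \emph{Essential numerical ranges for linear operator pencils}, arXiv:1909.01301.

\bibitem{CWL} S.\,N. Chandler-Wilde and M. Lindner, \emph{Limit operators, collective compactness, and the spectral theory of infinite matrices}, Mem. Amer. Math. Soc. 210 (2011); arXiv:1005.0166.

\bibitem{C85} B. \'Curgus, \emph{On the regularity of the critical point infinity of definitizable operators}, Integral Equations Operator Theory 8 (1985), 462--488.

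\bibitem{CFKS} H.\,L. Cycon, R.\,G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LMM97} H. Langer, A. Markus and V. Matsaev, \emph{Locally definite operators in indefinite inner product spaces}, Math. Ann. 308 (1997), 405--424.

\bibitem{P13} F. Philipp, \emph{Indefinite Sturm--Liouville operators with periodic coefficients}, arXiv:1104.2286.

\bibitem{P23} F. Philipp, \emph{Relatively bounded perturbations of $J$-non-negative operators}, arXiv:1903.03977.

\bibitem{V96} H. Volkmer, \emph{Sturm--Liouville problems with indefinite weights and Everitt's inequality}, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996), 1097--1112.

\end{thebibliography}

\end{document}
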